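# A short proof of the superexponential lower bound for hitting paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Sharma and Wiederrecht proved that, for fixed $h\ge 6$ and unless ETH fails, one cannot hit all $h$-vertex paths of a graph optimally in time $2^{o(t\log t)}n^{O(1)}$, where $t$ is the feedback vertex set number plus the treedepth. We give a short direct reduction from CNF-SAT that proves this without using any earlier result. The same two lemmas also handle the case $h=5$, which they left open. We also shorten the proof of their single-exponential algorithm parameterized by vertex cover number.

## 1. Introduction

Call a graph *$P_h$-free* if it has no $h$-vertex path as a subgraph, or equivalently as a minor. The problem *$P_h$-Deletion*, also called $\{P_h\}$-Minor-Free Deletion, takes an $n$-vertex graph $G$ and a budget $B$. It asks whether deleting at most $B$ vertices can make $G$ $P_h$-free.

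Write $t=\mathrm{fvs}(G)+\mathrm{td}(G)$. Here $\mathrm{fvs}(G)$ is the least size of a *feedback vertex set*, a set whose deletion leaves a forest. The *treedepth* $\mathrm{td}(G)$ is the least height of a rooted forest on $V(G)$ in which every edge of $G$ joins a vertex to one of its ancestors. Hidden constants may depend on $h$, and logarithms are binary.

### Previous results

Baste, Sau and Thilikos [2] solve $P_h$-Deletion in time $2^{O(w\log w)}n^{O(1)}$ on graphs of treewidth $w$. For $h\ge5$ they prove a matching lower bound under the Exponential Time Hypothesis (ETH), which also holds for treedepth. The main theorem of Lee, Sharma and Wiederrecht extends the lower bound to the larger parameter $t$.

**Theorem 1** ([1]). *For every fixed $h\ge6$, unless ETH fails, $P_h$-Deletion cannot be solved in time $2^{o(t\log t)}n^{O(1)}$, even if a minimum feedback vertex set is given with the input.*

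To our knowledge, theirs is the only earlier reduction proving this. It has two substantial ingredients.

- The first is the lower bound of Lokshtanov, Marx and Saurabh [3] for $k\times k$ Permutation Independent Set. Its proof passes through the sparsification lemma, 3-Coloring, $k\times k$ Clique, and a random recoloring that is derandomized with perfect hash families.
- The second is a tree gadget adapted from Donkers and Jansen [4]. It is verified by two different path packings and a case analysis of the surviving components.

### What is new

Our proof needs neither ingredient. Sections 2 and 3 prove the following from scratch.

**Theorem 2.** *Fix $h\ge6$. A CNF formula with $N$ variables and $M$ clauses, of any width, can be transformed in time $2^{O(\sqrt N)}M^{O(1)}$ into an equivalent instance of $P_h$-Deletion with $t=O(N/\log N)$, together with a minimum feedback vertex set.*

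**Proof of Theorem 1.** In Theorem 2 we have $t\log t=O(N)$ and $n\le 2^{O(\sqrt N)}M^{O(1)}$. An algorithm with running time $2^{o(t\log t)}n^{O(1)}$ would therefore solve CNF-SAT, and in particular 3-SAT, in time $2^{o(N)}M^{O(1)}$. ∎

The simplification comes from letting the graph have subexponential rather than polynomial size, which costs nothing in Theorem 1. A gadget can then choose a *whole permutation* from an explicit list, instead of choosing one entry of a permutation. Any injection from truth assignments to permutations will then serve as the encoding.

The same method covers $P_5$. That case is posed as an open problem in [1], where the authors show that their construction fails for it.

**Theorem 3.** *A 3-CNF formula with $M$ clauses can be transformed in time $2^{O(M^{3/4})}$ into an equivalent instance of $P_5$-Deletion with $t=O(M/\log M)$, together with a minimum feedback vertex set. Consequently, Theorem 1 also holds for $h=5$.*

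Section 5 gives a shorter proof of the second theorem of [1].

**Theorem 4** ([1]). *Fix a finite family $\mathcal F$ of graphs. Given $B$ and a graph $G$ with vertex cover number $\tau$, one can decide in time $2^{O_{\mathcal F}(\tau)}n^{O(1)}$ whether deleting at most $B$ vertices can leave a graph with no minor in $\mathcal F$. The exponent of $n$ does not depend on $\mathcal F$.*

### The status of ETH

Two manuscripts from October 2026 announce that ETH is false [12, 13], which would make the wording of Theorem 1 vacuous. We do not use them. Our reductions are unconditional and keep their content either way.

In particular, Theorem 2 gives the lower bound for $h\ge 6$ assuming only that CNF-SAT of unbounded width has no $2^{o(N)}M^{O(1)}$ algorithm. Even the existence of a $2^{(1-\varepsilon)N}M^{O(1)}$ algorithm is reported to remain open [14].

Theorem 2 also recovers the unconditional implication behind [1]. An instance of $k\times k$ Permutation Independent Set, or of $k\times k$ Clique, can be written as a CNF formula with $\lceil\log k\rceil$ variables per row and one clause per forbidden value or pair of values. So a $2^{o(t\log t)}n^{O(1)}$ algorithm, for any $h\ge6$, would solve both problems in time $2^{o(k\log k)}$.

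### Credit for ideas

The overall layout, in which trees communicate through row and column vertices with pendant paths, is from [1]. Comparing permutations by cycle lengths goes back to lower bounds such as [5, 2]. Encoding the assignments of a group of variables as gadget states is a standard device [6], and a different route from CNF-SAT to a permutation problem appears in [15]. Deletion problems with conflicts were introduced in [7]. Step 1 below imitates the textbook splitting of a long clause into 3-clauses.

## 2. Choosing from lists

A *selection instance* consists of:

- a graph $H$ and a set $X\subseteq V(H)$ such that $H-X$ has no edges;
- a partition of $V(H)\setminus X$ into sets called *options*;
- a partition of the options into nonempty *lists*.

A *selection* picks one option from each list. It is *good* if $X$ and the picked options together induce a $P_h$-free subgraph of $H$.

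**Lemma 5.** *Fix $h\ge3$. Consider a selection instance in which each list has at most $s$ options and each option has at most $s$ vertices, where $s\ge2$. In polynomial time one can construct an instance $(G,B)$ of $P_h$-Deletion that is a yes-instance if and only if there is a good selection. Moreover, $X$ is a minimum feedback vertex set of $G$, and $t\le 2|X|+O(\log s)$.*

**Proof.** *Step 1: from lists to conflicts.* Do the following for each list $Y_1,\dots,Y_q$.

Add disjoint new paths $Q_1,\dots,Q_q$, each on $h$ vertices, and call the first three vertices of $Q_i$ by the names $a_i,b_i,c_i$. *Mark* all these named vertices except $a_1$ and $c_q$, and mark all vertices of $Y_1,\dots,Y_q$. Declare that

$$c_i \text{ conflicts with } a_{i+1}\quad(i<q),\qquad\quad b_i \text{ conflicts with every vertex of } Y_i\quad(i\le q).$$

Conflicts are not edges. Let $H'$ be the resulting graph and $W$ the set of all marked vertices. Call $D\subseteq W$ *valid* if it contains no conflicting pair and $H'-D$ is $P_h$-free. We claim that a valid set exists if and only if a good selection exists.

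Suppose $D$ is valid, and consider one list. The set $D$ meets each of the $q$ paths $Q_i$, but has at most one vertex in each of the $q-1$ pairs $\{c_i,a_{i+1}\}$. So $D$ contains some $b_j$, and therefore avoids $Y_j$. Pick $Y_j$. Since $D$ avoids $X$ and all picked options, the selection is good.

Conversely, take a good selection. For each list, with picked option $Y_j$, put into $D$ the vertices

$$c_1,\dots,c_{j-1},\ b_j,\ a_{j+1},\dots,a_q$$

and all vertices of the unpicked options. No two of these conflict, every $Q_i$ is hit, and what remains of $H$ is $P_h$-free. So $D$ is valid.

*Step 2: from conflicts to a budget.* For each $w\in W$, attach to $H'$ an $h$-vertex path $T_w$ that starts at $w$ and is otherwise new. Let $w^*$ be its second vertex. For each conflicting pair $v,w$, add the edge $v^*w^*$. Call this graph $G$, and set $B=|W|$. We claim that $(G,B)$ is a yes-instance if and only if a valid set exists.

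Suppose $D$ is valid. Delete $D\cup\{w^*:w\in W\setminus D\}$, a set of size $B$. This removes an end of every edge $ww^*$ and of every conflict edge $v^*w^*$. Each remaining component therefore lies in $H'-D$ or in a single $(h-1)$-vertex path $T_w-w$, so it is $P_h$-free.

Conversely, suppose $|S|\le B$ and $G-S$ is $P_h$-free. The $B$ paths $T_w$ are disjoint, so $S$ consists of exactly one vertex from each. Thus $D=S\cap V(H')$ is a subset of $W$, and $H'-D$ is $P_h$-free. If $v,w\in D$ conflicted, the edge $v^*w^*$ would join the untouched paths $T_v-v$ and $T_w-w$ into a path on $2h-2\ge h$ vertices. So $D$ is valid.

*Step 3: the parameters.* The graph $G-X$ consists of one tree per list. Indeed, the paths $Q_i$ are chained into a tree by the links $c_i\,c_i^*\,a_{i+1}^*\,a_{i+1}$. Everything else is obtained by repeatedly adding leaves: first $b_i^*$, then $y^*$ and $y$ for each $y\in Y_i$, then the rest of the paths $T_w$. Each of these trees has $O(s^2)$ vertices.

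To make $X$ a *minimum* feedback vertex set, do the following for each $x\in X$. Add a new path on $2h$ vertices, join its two middle vertices to $x$, and raise $B$ by 2. This path needs two deletions. Deleting its middle vertices suffices and detaches it from $x$, so the answer is unchanged. Now $G$ has $|X|$ disjoint triangles and $G-X$ is still a forest, so $\mathrm{fvs}(G)=|X|$.

Finally, a tree on $p$ vertices has treedepth at most $1+\log p$: use a centroid as the root and recurse. Placing $X$ on a path above these roots gives $\mathrm{td}(G)\le|X|+O(\log s)$. ∎

## 3. The reduction

Let $h\ge5$. A *register of width $k$* consists of vertices $u_1,\dots,u_k,v_1,\dots,v_k$, together with a pendant path of $h-5$ further vertices at each $u_i$. To *write* a permutation $\pi$ of $\{1,\dots,k\}$ on the register means to add $k$ new vertices, the $i$-th of which is adjacent to $u_i$ and $v_{\pi(i)}$.

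**Lemma 6.** *Write $p\ge0$ permutations on a register, and assume that $h\ge6$ or $p\le2$. The resulting graph is $P_h$-free if and only if all the permutations are equal.*

**Proof.** The union of two distinct perfect matchings contains a cycle with at least four edges. Here every matching edge is subdivided, so two distinct permutations give a cycle on at least eight vertices through some $u_i$. Walking along the pendant path to $u_i$ and then around the cycle visits more than $h$ vertices.

If all the permutations equal $\pi$, then each component lies in a copy of $K_{2,p}$ with one side $\{u_i,v_{\pi(i)}\}$, extended by the pendant path at $u_i$. For $p\le2$, this graph has at most $h-1$ vertices. For any $p$, a path in $K_{2,p}$ has at most five vertices, and at most four if it starts at $u_i$. So every path has at most $\max\{5,\,(h-5)+4\}$ vertices, which is less than $h$ when $h\ge6$. ∎

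**Proof of Theorem 2.** We may assume that $N\ge2$ and that no clause is empty. Let $g=\lceil\sqrt N\rceil$, and split the variables into at most $g$ groups of size at most $g$.

Let $k$ be least with $k!\ge2^g$. Since $\log k!=\Theta(k\log k)$, we have $k=O(g/\log g)$. Encode the assignments $\alpha$ of each group by distinct permutations $\pi_\alpha$ of $\{1,\dots,k\}$, for instance in lexicographic order.

Build a selection instance as follows.

- The set $X$ consists of one register of width $k$ for each group.
- There is one list for each clause. It has an option for every group $A$ and every assignment $\alpha$ of $A$ that makes some literal of the clause true. This option consists of $k$ new vertices that write $\pi_\alpha$ on the register of $A$.

By Lemma 6, a selection is good exactly when no two picked options give different assignments to the same group. In that case, the picked assignments extend to one assignment of all variables, which satisfies every clause. Conversely, given a satisfying assignment, let each clause pick its restriction to a group that contains the variable of a true literal of that clause. This selection is good.

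Now apply Lemma 5 with $s=g2^g$. Since $|X|\le(h-3)gk=O(N/\log N)$ and $\log s=O(\sqrt N)$, we get $t=O(N/\log N)$. The construction takes time $2^{O(\sqrt N)}M^{O(1)}$. ∎

This completes the proof of Theorem 1. The remaining sections are not needed for it.

## 4. Paths on five vertices

To use Lemma 6 with $h=5$, we arrange that a selection writes on each register only twice.

**Proof of Theorem 3.** Assume $M\ge2$ and let $g=\lceil M^{1/4}\rceil$. Split the clauses into parts $\varphi_1,\dots,\varphi_g$ of at most $g^3$ clauses each. Let $V_i$ be the set of variables of $\varphi_i$, so $|V_i|\le3g^3$. List the satisfying assignments of each part by brute force. If some part has none, output a fixed no-instance.

For $i<j$, let $V_{ij}$ be the set of variables of $V_j$ whose first occurrence is in $\varphi_i$. For fixed $j$ these sets are disjoint, so $\sum_{i<j}|V_{ij}|\le\sum_j|V_j|\le3M$. Give the pair $\{i,j\}$ a register of width

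$$k_{ij}=g+\lceil |V_{ij}|/\log g\rceil .$$

As $k_{ij}!\ge g^{k_{ij}-g}\ge2^{|V_{ij}|}$, we can encode the assignments of $V_{ij}$ by distinct permutations. Let $X$ consist of these registers.

Create one list for each part $\varphi_i$, with one option for each satisfying assignment $\alpha$ of $\varphi_i$. On each of the $g-1$ registers whose pair contains $i$, this option writes the code of the corresponding restriction of $\alpha$.

Every selection writes exactly two permutations on each register. By Lemma 6, it is good exactly when, for all $i<j$, the assignments picked for $\varphi_i$ and $\varphi_j$ agree on $V_{ij}$. This says that each variable has, in every part containing it, the same value as in the first such part. So a good selection exists if and only if the formula is satisfiable.

We have

$$|X|=2\sum_{i<j}k_{ij}\le g^2(g+1)+6M/\log g=O(M/\log M).$$

Lemma 5 with $s=2^{O(g^3)}$ gives the claimed bounds on $t$ and on the running time.

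A $2^{o(t\log t)}n^{O(1)}$ algorithm for $P_5$-Deletion would thus solve $M$-clause 3-SAT in time $2^{o(M)}$. By the sparsification lemma [8], such a running time refutes ETH. ∎

## 5. The vertex cover algorithm

The idea is that, up to symmetry, there are only $2^{O(\tau)}$ vertex sets of size $O(\tau)$, and both solutions and minor models are such sets. This replaces the degree threshold, the exchange argument and the twin reduction of [1].

We may assume $\mathcal F\neq\emptyset$, and constants may now depend on $\mathcal F$. Let $r$ be the number of vertices of some member of $\mathcal F$, so that $\mathcal F$-minor-free graphs have no $K_r$ minor. As in [1], we use Mader's theorem [9]: every nonempty graph with no $K_r$ minor has a vertex of degree at most $d=2^r$.

Given a graph with a vertex cover $Y$, divide the vertices outside $Y$ into *classes* according to their neighborhoods. Parts (a) and (b) below are known (see [10] and [11], respectively); we include their proofs.

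**Lemma 7.** *Let $J$ be a graph with a vertex cover $Y$ and $p$ classes.*

*(a) If $J$ has no $K_r$ minor, then $p\le c|Y|+1$, where $c=d+2^d$.*

*(b) If $F$ is a minor of $J$, then $F$ has a minor model in $J$ on at most $2|Y|+|V(F)|+|E(F)|$ vertices.*

*(c) Up to permutations within classes, which are automorphisms of $J$, there are at most $2^{|Y|+p+\ell}$ sets of at most $\ell$ vertices.*

**Proof.** (a) Start with $K=J[Y]$ and go through the vertices $v\notin Y$. If two neighbors of $v$ are not yet adjacent in $K$, join one such pair and call $v$ *used*. The final graph $K$ is a minor of $J$. By Mader's theorem, its vertices can be ordered so that each has at most $d$ later neighbors. So $K$ has at most $d|Y|$ edges and at most $2^d|Y|+1$ cliques, counting the empty one. Hence at most $d|Y|$ vertices are used, and the neighborhood of every unused vertex is one of these cliques.

(b) Take a model with the fewest vertices. Fix a rooted spanning tree of each branch set, and one connecting edge for each edge of $F$. Consider the vertices of the model outside $Y$. At most $|V(F)|$ of them are roots. At most $|Y|$ have a child, since their children lie in $Y$. By minimality, each of the others is an end of a connecting edge, and each such edge has at most one end outside $Y$.

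(c) Such a set is determined by its intersection with $Y$ and by $p$ nonnegative integers with sum at most $\ell$. There are at most $2^{|Y|}\binom{p+\ell}{p}$ choices. ∎

**Proof of Theorem 4.** Compute a minimum vertex cover $X$ in time $2^\tau n^{O(1)}$ by branching on the ends of an uncovered edge.

Suppose first that $B\ge\tau$. Deleting $X$ and further vertices leaves an edgeless graph on $\max\{n-B,0\}$ vertices. Every possible outcome contains a copy of this graph. So the answer is yes exactly when $\mathcal F$ has no edgeless member with at most that many vertices.

Now let $B<\tau$. Try all $2^\tau$ possibilities for $D=S\cap X$, where $S$ is the desired solution, and form the classes of $G-D$ with respect to $X\setminus D$. For a correct guess, Lemma 7(a) applied to $G-S$ shows that at most $c\tau+1$ classes have a surviving vertex. Fewer than $\tau$ classes are deleted entirely. So we discard $D$ if there are more than $(c+1)\tau$ classes.

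For each remaining $D$, Lemma 7(c) leaves $2^{O(\tau)}$ candidates for $S\setminus X$, which we list by their numbers of vertices in each class. It remains to test each candidate.

The graph $G-S$ also has $O(\tau)$ classes. For each $F\in\mathcal F$, parts (b) and (c) leave $2^{O(\tau)}$ candidates for the vertex set $Z$ of a model of $F$ in $G-S$, each of size $O(\tau)$. For each $Z$, check all $|V(F)|^{|Z|}=2^{O(\tau)}$ ways of dividing it into branch sets. Accept if some $S$ with $|S|\le B$ admits no model of any $F\in\mathcal F$.

Altogether there are $2^{O(\tau)}$ steps, each taking polynomial time with an exponent independent of $\mathcal F$. ∎
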